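\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amsthm,amssymb,bbm}
\usepackage[margin=.9in]{geometry}
\usepackage{algpseudocode,algorithm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\md}{\mathrm{d}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\Unif}{\mathrm{U}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Gam}{\mathrm{Gamma}}
\newcommand{\Bet}{\mathrm{Beta}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}

\begin{document}

\title{Exact simulation of the first passage of a tempered stable subordinator in uniformly bounded expected time}
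\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an exact algorithm for the first-passage time, undershoot and overshoot of a tempered stable subordinator across a non-increasing barrier. Its running time has an exponential tail with absolute constants, so its mean is bounded uniformly in the stability index, the intensity, the tempering parameter and the barrier. The best earlier bounds are linear in the tempering parameter and the initial height of the barrier, and diverge as the index tends to one even without tempering. The barrier need not be continuous. An inversion involving the barrier is counted as one operation, and for constant or linear barriers all inversions are explicit. The algorithm is a single rejection loop whose mean number of iterations is the same for every subordinator in the Thorin class.
\end{abstract}

\tableofcontents

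\section{Introduction}

Ruin probabilities, prices of barrier options and solutions of time-fractional equations can all be written as expectations involving the first passage of a subordinator. Evaluating them by Monte Carlo takes many samples of this event, so the cost of one sample matters. Gonz\'alez C\'azares, Lin and Mijatovi\'c~\cite{GLM} constructed an exact sampler for the tempered stable subordinator with finite expected cost. Their bound on the cost diverges whenever the model approaches a degenerate limit. They also asked, in the stable case, for an algorithm whose cost is bounded over the whole range of the index~\cite[\S2.5]{GLM}. We answer this question, and show that the dependence on all the other parameters can be removed as well.

\subsection{The complexity of the main algorithm}
\label{subsec:complexity}

Let $S$ be a driftless subordinator with L\'evy measure $\nu(\md y)=k(y)\md y/y$ and Laplace exponent $\phi$, so that $\E[\me^{-\lambda S_t}]=\me^{-t\phi(\lambda)}$. It is \emph{tempered stable} if, for some $\alpha\in(0,1)$, $\theta>0$ and $q\ges0$,
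\begin{equation}
\label{eq:TS}
\phi(\lambda)=\theta\big((\lambda+q)^\alpha-q^\alpha\big),
\qquad
k(y)=\frac{\theta\alpha}{\Gamma(1-\alpha)}\,y^{-\alpha}\me^{-qy}.
\end{equation}
We write $\delta:=1-\alpha$ throughout. A \emph{barrier} is a non-increasing right-continuous function $b:[0,\infty)\to[0,\infty)$ with $b(0)>0$. The object to be sampled is
\[
\chi_b:=(\tau_b,S_{\tau_b-},S_{\tau_b}),
\qquad\text{where}\quad
\tau_b:=\inf\{t>0:S_t>b(t)\}.
\]

We work with exact real arithmetic. Drawing a uniform variable, an arithmetic operation, a comparison, and an evaluation of $\exp$, $\log$, $\sin$ or $b$ each cost one unit. So does an evaluation of either of the inverses
\begin{equation}
\label{eq:inverses}
\beta(x):=\inf\{t\ges0:b(t)\les x\},
\qquad
\gamma(v):=\inf\{t\ges0:b(t)\les vt\},\qquad x,v>0.
\end{equation}
These invert $b(t)$ and $b(t)/t$. They replace the inverse of $B(t):=t^{-1/\alpha}b(t)$, which is treated as a single step in~\cite{GLM,Chi25}. We also need a time scale $t_0>0$ satisfying
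\begin{equation}
\label{eq:t0}
t_0\,\phi(1/b(t_0))\les1\les2t_0\,\phi(1/b(2t_0)),
\qquad\text{where }\phi(1/0):=\infty.
\end{equation}
Such a $t_0$ exists because $t\phi(1/b(t))$ increases from $0$ to $\infty$. Finding it is one further inversion, required only to within a factor of two and performed once for all samples.

Our main result, Corollary~\ref{cor:main}, is that $\chi_b$ can be sampled exactly in a random time $\mT$ satisfying
\[
\p[\mT>n]\les C\me^{-cn},\qquad n\ges0,
\]
where $C,c>0$ are \emph{absolute} constants. In particular, $\E[\mT]=\Oh(1)$ uniformly in $(\alpha,\theta,q,b)$, which is the best possible order. For constant and linear barriers, $\beta$, $\gamma$ and $t_0$ are explicit, so no numerical inversion occurs at all. For general barriers, evaluations of $b$ alone cannot give a uniform bound (Proposition~\ref{prop:lower}).

The algorithm rests on a representation of the marginals of $S$. There is a measure $\mu(\md h,\md v)$, not depending on $t$, such that $tv$ has the law of $S_t$ under $t\me^{-th}\mu(\md h,\md v)$. Thus, along each line $x=vt$, the likelihood is an elementary function of time. A point sampled at roughly the right time can then be moved along its line until it is within one jump of the barrier, and the move is corrected by rejection. The path is never simulated. The representation holds for all Thorin subordinators, and so does the bound on the number of iterations (Theorem~\ref{thm:main}).

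\subsection{Comparison with the literature}

Chi~\cite{Chi16} gave the first exact algorithm for $\chi_b$; its expected running time is infinite~\cite[\S2.7]{GLM}. Dassios, Lim and Qu~\cite{DLQ} sample the time and the overshoot for a constant barrier. For absolutely continuous $b$, the expected running time in~\cite[Cor.~2.2]{GLM} is bounded by a multiple of
\begin{equation}
\label{eq:old}
\big(1+qb(0)/\alpha\big)\big((1-\alpha)^{-3}+|\log\alpha|+\log N\big)/\alpha,
\end{equation}
where $N$ is the number of bits required of certain internal numerical inversions. The best bound we know in the stable case $q=0$ is $\Oh(1+|\log(1-\alpha)|)$, due to Chi~\cite{Chi25}, who also removed those internal inversions. Using his sampler as a subroutine of~\cite{GLM} improves the second factor in~\eqref{eq:old} and leaves the others unchanged. The algorithm of~\cite{GLM} is extended in~\cite{GLM2} to finite-activity perturbations of truncated tempered stable subordinators, again with a bound linear in $b(0)$. Samplers of this kind are the building block of the path simulation in~\cite{BCT}.

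Both~\cite{GLM} and~\cite{Chi25} draw $\tau_b$ first and then the undershoot given $\tau_b$, and the second step is the expensive one. We sample the two jointly, and make no claim about the conditional problem. For $q=0$ this leads to a very short algorithm, which uses only $b$, $b'$ and one evaluation of $B^{-1}$ (Theorem~\ref{thm:stable}). The question in~\cite{GLM} is therefore also settled within the cost model of that paper.

Several ingredients are borrowed. The law of $\chi_b$ was found in~\cite{Chi16}, and its creeping part was generalised by Chaumont and Pellas~\cite{CP}; we prove a version for arbitrary barriers. Our representation of the marginals extends the stable one of Zolotarev~\cite{Zol} and Kanter~\cite{Kanter}. It is related to the steepest descent formulae for generalised gamma convolutions in Bondesson's monograph~\cite{Bond}. Uniformly fast samplers of tilted stable laws are due to Devroye~\cite{Dev09} and Qu, Dassios and Zhao~\cite{QDZ}, and Algorithm~\ref{alg:pair} is a variant of their method. The factorisation of a stable variable used in Theorem~\ref{thm:stable} is classical, see Perman, Pitman and Yor~\cite{PPY}.

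\subsection{Organisation of the paper}

Section~\ref{sec:algorithms} states the algorithms and their complexities, and Section~\ref{sec:applications} records some consequences. The proofs are in Section~\ref{sec:proofs}, and the law of $\chi_b$ is derived in Appendix~\ref{app:law}. The constants have not been optimised and we report no numerical experiments. For moderate parameter values the earlier algorithms may well be faster.

\section{Sampling the first passage of a tempered stable subordinator}
\label{sec:algorithms}

We call $S$ a \emph{Thorin subordinator} if it is driftless and, for a non-zero measure $\Lambda$ on $(0,\infty)$ with $\int\log(1+1/s)\Lambda(\md s)<\infty$,
\begin{equation}
\label{eq:thorin}
k(y)=\int\me^{-ys}\Lambda(\md s),
\qquad\text{equivalently}\qquad
\phi(z)=\int\log(1+z/s)\Lambda(\md s).
\end{equation}
Then $k$ is positive and decreasing, $\nu$ has infinite mass, and $\phi$ is holomorphic off $(-\infty,0]$. The tempered stable subordinator corresponds to $\Lambda(\md s)$ proportional to $(s-q)^{\alpha-1}\1\{s>q\}\md s$.

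\subsection{Two auxiliary laws}

For $z$ in the open upper half-plane $\HH$, define real numbers $h(z)$, $v(z)$ and $m(z)$ by
\[
\phi(z)=h(z)+v(z)z,
\qquad
m(z):=-\frac{\im\phi'(z)}{\im z}=\int\frac{\Lambda(\md s)}{|z+s|^2}.
\]
Let $\mu$ be the image of the measure $\pi^{-1}m(z)\Leb(\md z)$ on $\HH$ under $z\mapsto(h(z),v(z))$. The two laws used by the algorithm are
\[
\mu_t(\md h,\md v):=t\me^{-th}\mu(\md h,\md v),
\qquad
\nu_\lambda(\md y):=\frac{1-\me^{-\lambda y}}{\phi(\lambda)}\,\nu(\md y),
\qquad t,\lambda>0.
\]

\begin{prop}
\label{prop:rep}
Let $S$ be a Thorin subordinator and $t>0$.
\begin{enumerate}
\item[\normalfont(a)] On $\HH$ we have $v>0$ and $h+\lambda v>\phi(\lambda)$ for all $\lambda\ges0$.
\item[\normalfont(b)] $\mu_t$ is a probability measure, under which $tv$ has the law of $S_t$.
\item[\normalfont(c)] For each $\omega\in(0,\pi)$, the map $R\mapsto h(R\me^{\mi\omega})$ is an increasing bijection of $(0,\infty)$. If $\omega\sim\Unif(0,\pi)$ and $E\sim\Exp(1)$ are independent and $z=R\me^{\mi\omega}$ solves $h(z)=E/t$, then $(h(z),v(z))\sim\mu_t$.
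\end{enumerate}
\end{prop}

\subsection{The main algorithm}

Algorithm~\ref{alg:main} draws a time $T$ of order $t_0$ and looks for a passage in the window $(T/2,T)$. It draws a slope $v$ and follows the line $x=vt$ up to time $T$, or up to the barrier if that comes first. This determines a point $(\bar t,\bar x)$ on the graph of $b$, with its jumps filled in. A variable $J$ is then used in one of two ways. Either it is the crossing jump, made from the line before time $\bar t$, or it is the height above $\bar x$ at which $S$ \emph{creeps}, that is, crosses without jumping. In all algorithms, each draw is independent of the previous ones given its parameters.

\begin{algorithm}[ht]
\caption{(UFP-Alg) Uniform First-Passage Algorithm: samples $\chi_b$}
\label{alg:main}
\begin{algorithmic}[1]
\Require{Thorin subordinator, barrier $b$ and $t_0$ satisfying~\eqref{eq:t0}}
\Repeat
\State{Sample $T$ from the exponential law with mean $8t_0$, and then $(h,v)\sim\mu_{T/4}$}
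\State{Set $(\bar t,\bar x)\gets(T,b(T))$ if $vT\les b(T)$, and $(\bar t,\bar x)\gets(\gamma(v),v\gamma(v))$ otherwise}\label{line:corner}
\State{Sample $J\sim\nu_{1/\bar x}$ and $U_1,U_2,U_3\sim\Unif(0,1)$, and set $p\gets1-\me^{-J/\bar x}$}
\If{$U_1\les1/2$}\Comment{passage by a jump}
\State{Set $L\gets\bar t\min\{1/2,J/\bar x\}$ and $t\gets\bar t-LU_2$}
\State{Set $\chi\gets(t,vt,vt+J)$ and $A\gets L\,\1\{vt+J>b(t)\}$}
\Else\Comment{passage by creeping}
\State{Set $x\gets\bar x+J$ and $t\gets\beta(x)$}
\State{Set $\chi\gets(t,x,x)$ and $A\gets (tJ/x)\,k(x-vt)/k(J)$}
\EndIf
\State{Set $P\gets\1\{t>T/2\}\,\dfrac{4}{13}\,\dfrac{A}{Tp}\,t_0\phi(1/\bar x)\exp\Big(\dfrac{T}{8t_0}+\dfrac{Th}{4}-th\Big)$}
\Until{$U_3\les P$}
\State{\Return $\chi$}
\end{algorithmic}
\end{algorithm}

\begin{thm}
\label{thm:main}
For every Thorin subordinator and every barrier $b$, Algorithm~\ref{alg:main} samples from the law of $\chi_b$. Its number of iterations is geometric with mean $208$.
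\end{thm}

\subsection{The tempered stable case}

To turn Theorem~\ref{thm:main} into a bound on the running time, we must sample $\mu_t$ and $\nu_\lambda$ at uniformly bounded cost. For $u\in(0,1)$, set
\[
\rho(u):=\frac{\sin(\alpha\pi u)^\alpha\sin(\delta\pi u)^{\delta}}{\sin(\pi u)},
\qquad
\zeta(u):=\frac{\rho(u)}{\alpha^\alpha\delta^\delta}.
\]

\begin{algorithm}[ht]
\caption{($\mu$-Alg) Simulation from $\mu_t$ in the tempered stable case}
\label{alg:pair}
\begin{algorithmic}[1]
\Require{Parameters $\alpha\in(0,1)$, $\theta,t>0$ and $q\ges0$}
\State{Set $\xi\gets\theta q^\alpha t$ and $a\gets1+\sqrt{\alpha\delta\xi}$}
\Loop
\State{Sample $u$ with density $a\me^{-au}$ on $(0,\infty)$, $Y$ with density $\me^{-|y|}/2$ on $\mathbb{R}$, and $V\sim\Unif(0,1)$}
\State{If $u\ges1$, start the next iteration}
\State{Set $\ell\gets1+\sqrt{\alpha\delta\xi\zeta(u)}$ and $E\gets\delta\xi\zeta(u)+\ell Y$; if $E\les0$, start the next iteration}
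\State{Set $v\gets(\theta\rho(u))^{1/\alpha}(t/E)^{\delta/\alpha}$ and $W\gets E+qtv-\xi$}
\State{If $12V\les(2\ell/a)\exp(au+|Y|-W)$, \Return $(W/t,v)$}
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{prop}
\label{prop:aux}
Let $S$ be tempered stable.
\begin{enumerate}
\item[\normalfont(a)] Algorithm~\ref{alg:pair} samples from $\mu_t$. Its number of iterations is geometric with mean $12$.
\item[\normalfont(b)] If $G\sim\Gam(\delta,1)$ and $U\sim\Unif(0,1)$ are independent, then $G\,(q^\alpha+U\phi(\lambda)/\theta)^{-1/\alpha}\sim\nu_\lambda$.
\end{enumerate}
\end{prop}

For beta and gamma variables we use J\"ohnk's method~\cite[Ch.~IX]{Dev86}. Draw uniform pairs $(U,V)$ until $U^{1/\delta}+V^{1/\alpha}\les1$. Then $U^{1/\delta}/(U^{1/\delta}+V^{1/\alpha})$ has law $\Bet(\delta,\alpha)$, and its product with an independent $\Exp(1)$ variable has law $\Gam(\delta,1)$. Each trial succeeds with probability $\Gamma(1+\alpha)\Gamma(1+\delta)\ges\pi/4$.

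\begin{cor}
\label{cor:main}
There are absolute constants $C,c>0$ with the following property. For all $\alpha\in(0,1)$, $\theta>0$, $q\ges0$ and every barrier $b$, Algorithm~\ref{alg:main}, run with the samplers of Proposition~\ref{prop:aux}, samples from the law of $\chi_b$, and its running time satisfies
\[
\E[\mT]\les C
\qquad\text{and}\qquad
\p[\mT>n]\les C\me^{-cn},\quad n\ges0.
\]
\end{cor}

\subsection{Sampling the first passage of a stable subordinator}

When $q=0$ and $b$ is absolutely continuous, a simpler method is available. The undershoot, as a fraction $Z$ of the barrier, is drawn first, and the passage time is built from it. Recall that $B(t)=t^{-1/\alpha}b(t)$.

\begin{algorithm}[ht]
\caption{(USFP-Alg) Uniform Stable First-Passage Algorithm: samples $\chi_b$ when $q=0$}
\label{alg:stable}
\begin{algorithmic}[1]
\Require{Parameters $\alpha\in(0,1)$ and $\theta>0$, and an absolutely continuous barrier $b$}
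\State{Sample $U,V\sim\Unif(0,1)$ until $V\zeta(U)\les1$}\label{line:tilt}
\State{Sample $G\sim\Gam(1+\delta,1)$, $Z\sim\Bet(\alpha,\delta)$ and $U_1,U_2\sim\Unif(0,1)$}
\State{Set $Y\gets\rho(U)^{1/\alpha}G^{-\delta/\alpha}$ and $t\gets B^{-1}(\theta^{1/\alpha}Y/Z)$}
\State{If $U_1\les-b'(t)/(-b'(t)+b(t)/(\alpha t))$, \Return $(t,b(t),b(t))$}
\State{\Return $\big(t,\,Zb(t),\,Zb(t)+(1-Z)b(t)U_2^{-1/\alpha}\big)$}
\end{algorithmic}
\end{algorithm}

\begin{thm}
\label{thm:stable}
Algorithm~\ref{alg:stable} samples from the law of $\chi_b$. It evaluates each of $B^{-1}$, $b$ and $b'$ once. The number of its other operations has an exponential tail with absolute constants.
\end{thm}

\subsection{Can the inversion of the barrier be avoided?}

For the barrier $b(t)=(a_0-a_1t)^+$ with $a_0>0$ and $a_1\ges0$, we may take
\[
\gamma(v)=\frac{a_0}{v+a_1},\qquad
\beta(x)=\frac{(a_0-x)^+}{a_1},\qquad
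t_0=\frac12\min\Big\{\frac1{\phi(1/a_0)},\frac{a_0}{a_1}\Big\},
\]
with $0/0:=0$. Here~\eqref{eq:t0} holds because $b(t_0)\ges a_0/2$ and $\phi(2/a_0)\les2\phi(1/a_0)$. For these barriers, Corollary~\ref{cor:main} therefore counts elementary operations only.

For a general barrier, the values of $\beta$ and $\gamma$ needed in Algorithm~\ref{alg:main} are at most $T$, and a value below $T/2$ leads to rejection. Bisection on $[T/2,T]$ thus gives $N$ significant bits in $\Oh(N)$ evaluations of $b$, whatever the parameters. We do not study the propagation of rounding errors. Some form of inversion is unavoidable in any exact algorithm with uniformly bounded cost.

\begin{prop}
\label{prop:lower}
Fix a Thorin subordinator. Consider an exact algorithm for $\tau_b$ which accesses the barrier only by evaluating $(b,b')$ at points of its choice. Its expected number of evaluations is unbounded over the class of smooth barriers.
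\end{prop}

\section{Applications}
\label{sec:applications}

\subsection{Finite horizons and drift}

Since barriers may jump, a time horizon $t_*$ needs no separate treatment. Applied to $b\1_{[0,t_*)}$, Algorithm~\ref{alg:main} returns $\min\{\tau_b,t_*\}$ and the values of $S$ just before and at that time. A drift $d>0$ is handled by the barrier $(b(t)-dt)^+$, adding $d$ times the passage time to the last two coordinates of the output. In particular, a tempered stable subordinator with drift can be sampled at its passage over any level, in uniformly bounded expected time and without numerical inversion.

\subsection{Gamma and multi-term subordinators}

Let $S$ be a finite sum of independent gamma and tempered stable subordinators, with exponents $\phi_1,\dots,\phi_n$. Sums of stable subordinators with distinct indices arise in multi-term fractional equations. Neither they nor the gamma subordinator belong to the class treated in~\cite{GLM2}, but Theorem~\ref{thm:main} applies to them. The law $\nu_\lambda$ is the mixture of the corresponding laws of the summands, with weights $\phi_i(\lambda)/\phi(\lambda)$. For a gamma summand with exponent $\theta\log(1+\lambda/q)$, the computation proving Proposition~\ref{prop:aux}(b) gives the sample $Eq^{-1}(1+\lambda/q)^{-U}$, with $E\sim\Exp(1)$ and $U\sim\Unif(0,1)$. The law $\mu_t$ is sampled by Proposition~\ref{prop:rep}(c), which adds one scalar monotone equation to each iteration.

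\section{Analyses of the algorithms}
\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:rep}}

By~\eqref{eq:thorin}, $\im\phi>0$ on $\HH$, so $v=\im\phi(z)/\im z>0$. Fix $\omega\in(0,\pi)$ and let $z=R\me^{\mi\omega}$. Multiplying $\phi=h+vz$ by $\me^{-\mi\omega}$ and taking imaginary parts gives $h=-\im(\me^{-\mi\omega}\phi(z))/\sin\omega$. Hence
\begin{equation}
\label{eq:radial}
\frac{\partial}{\partial R}h(R\me^{\mi\omega})=-\frac{\im\phi'(z)}{\sin\omega}=R\,m(z)>0.
\end{equation}
Since $|z+s|\ges(R+s)\cos(\omega/2)$ for $s>0$, integration along the ray gives $|\phi(z)|\les\phi(R)/\cos(\omega/2)$. Thus $h\to0$ as $R\downarrow0$. Moreover $Rm(z)\ges\int R(R+s)^{-2}\Lambda(\md s)$ is not integrable at $R=\infty$, so $h\to\infty$ as $R\to\infty$. This proves the first claim in~(c), and that $h>0$ on $\HH$.

By~\eqref{eq:radial}, the map $z\mapsto(h,\omega)$ sends $\pi^{-1}m(z)\Leb(\md z)=\pi^{-1}m(z)R\,\md R\,\md\omega$ to $\pi^{-1}\md h\,\md\omega$ on $(0,\infty)\times(0,\pi)$. This proves the rest of~(c), together with
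\begin{equation}
\label{eq:mass}
\frac1\pi\int_{\HH}t\me^{-th(z)}m(z)\Leb(\md z)=1.
\end{equation}

Now fix $\lambda\ges0$. The function $\phi(z+\lambda)-\phi(\lambda)$ has the form~\eqref{eq:thorin}, with $\Lambda$ shifted by $\lambda$. Its functions $h$ and $m$ are $h(z+\lambda)+\lambda v(z+\lambda)-\phi(\lambda)$ and $m(z+\lambda)$. The first is positive by what we have just shown, which is~(a). Applying~\eqref{eq:mass} to this pair and translating $\HH$ by $\lambda$ gives
\[
\int t\me^{-t(h+\lambda v-\phi(\lambda))}\mu(\md h,\md v)=1,
\qquad\text{that is,}\qquad
\int\me^{-\lambda tv}\mu_t(\md h,\md v)=\me^{-t\phi(\lambda)}.
\]
This proves~(b).\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Consider one iteration. We show that $P\les1$ and that, for every measurable $F\ges0$,
\begin{equation}
\label{eq:goal}
208\,\E[PF(\chi)]=\E[F(\chi_b)].
\end{equation}
The iterations are independent and identically distributed, so the theorem follows.

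\medskip\noindent\emph{Step 1: the point $(\bar t,\bar x)$.}
By~\eqref{eq:inverses} and right-continuity, both cases of line~\ref{line:corner} give
\begin{equation}
\label{eq:corner}
0<\bar t\les T,\qquad v\bar t\les\bar x,\qquad b(\bar t)\les\bar x\les b(\bar t-),
\qquad\text{and}\qquad v\bar t=\bar x\ \text{ if }\ \bar t<T.
\end{equation}
In both branches $t\les\bar t$; in the creeping branch this is because $x>\bar x\ges b(\bar t)$. Hence $vt\les\bar x$.

\medskip\noindent\emph{Step 2: $P\les1$.}
We first check that
\begin{equation}
\label{eq:A}
A\les1.3\,Tp.
\end{equation}
Put $s=J/\bar x$. In the jump branch, $A\les T\min\{1/2,s\}\les1.3\,T(1-\me^{-s})$, because $1-\me^{-s}$ is concave and increasing and $1.3(1-\me^{-1/2})>1/2$. In the creeping branch, $x-vt\ges J$ and $k$ is decreasing, so $A\les Ts/(1+s)\les T(1-\me^{-s})$.

We may assume that $t>T/2$. Put $\eta:=t_0h$. Then
\[
t_0\phi(1/\bar x)\exp\Big(\frac{T}{8t_0}+\frac{Th}4-th\Big)
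\les Q:=t_0\phi(1/\bar x)\exp\Big(\frac{t}{2t_0}\Big(\frac12-\eta\Big)\Big).
\]
Since $\frac4{13}\cdot1.3\cdot2.5=1$, it suffices to prove $Q\les2.5$. Proposition~\ref{prop:rep}(a) with $\lambda=1/(vr)$ gives
\begin{equation}
\label{eq:key}
\phi(1/(vr))\les h+1/r\qquad\text{for all }r>0.
\end{equation}
We draw two consequences from~\eqref{eq:t0}, \eqref{eq:corner} and~\eqref{eq:key}.
\begin{enumerate}
\item[(i)] If $\bar t\les t_0$, then $\bar x\ges b(t_0)$, so $t_0\phi(1/\bar x)\les1$. If $\bar t>t_0$, then $t_0\phi(1/\bar x)\les t_0\phi(1/(v\bar t))\les1+\eta$.
\item[(ii)] We have $(t/t_0)(1/2-\eta)\les1$. This is clear if $t\les2t_0$. Otherwise $vt\les\bar x\les b(\bar t-)\les b(2t_0)$, so $1/(2t_0)\les\phi(1/(vt))\les h+1/t$, which rearranges to the claim.
\end{enumerate}
If $\eta\les1/2$, then (i) and (ii) give $Q\les1.5\sqrt{\me}<2.5$. If $\eta>1/2$ and $\bar t\les t_0$, then $Q\les1$. If $\eta>1/2$ and $\bar t>t_0$, then $t>T/2>t_0/2$, so
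\[
Q\les(1+\eta)\me^{1/8-\eta/4}\les4\me^{-5/8}<2.5.
\]

\medskip\noindent\emph{Step 3: the accepted measure.}
Jointly with the choice of a given branch, $(T,h,v,J)$ has law
\[
\frac12\cdot\frac{\me^{-T/(8t_0)}}{8t_0}\,\md T\cdot\frac T4\me^{-Th/4}\mu(\md h,\md v)\cdot\frac{p}{\phi(1/\bar x)}\,\nu(\md J).
\]
As $208\cdot4/13=64$, multiplying by $208P$ turns this into
\begin{equation}
\label{eq:accepted}
\1\{t>T/2\}\,A\,\me^{-th}\,\md T\,\mu(\md h,\md v)\,\nu(\md J),
\end{equation}
which in the jump branch is still to be averaged over $U_2$.

\medskip\noindent\emph{Step 4: the jump branch.}
Averaging over $U_2$, with the factor $A$, amounts to integrating $\md t$ over the set
\[
\{t\in(\bar t-L,\bar t):\ t>T/2,\ b(t)<vt+J\}.
\]
We claim that this set equals $\{t\in(T/2,T):vt<b(t)<vt+J\}$. One inclusion holds because $t<\bar t$ implies $vt<\bar x\les b(t)$. For the other, take $t$ in the second set. If $t\ges\bar t$, then $\bar t<T$, and~\eqref{eq:corner} gives $b(t)\les\bar x=v\bar t\les vt$, a contradiction. So $t<\bar t$. Also $t>T/2\ges\bar t/2$, and
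\[
J>b(t)-vt\ges\bar x-vt\ges\bar x(1-t/\bar t).
\]
Hence $\bar t-t<L$, proving the claim.

The variable $T$ now appears only through the constraint $t<T<2t$. Integrating it out produces a factor $t$, which turns $\me^{-th}\mu$ into $\mu_t$. By Proposition~\ref{prop:rep}(b), this branch contributes
\[
\int_0^\infty\md t\int\nu(\md J)\,\E\big[F(t,S_t,S_t+J);\,S_t<b(t)<S_t+J\big]
\]
to the left side of~\eqref{eq:goal}.

\medskip\noindent\emph{Step 5: the creeping branch.}
Substitute $x=\bar x+J$ and write $t=\beta(x)$. Then $A\,\nu(\md J)=(t/x)k(x-vt)\md x$, and~\eqref{eq:accepted} is integrated over $\{x>\bar x,\ t>T/2\}$. On this set, $t\les T$ and $vt<x$ by Step~1.

Conversely, $t<T$ and $vt<x$ imply $x\ges\bar x$. Indeed, if $x<\bar x\les b(\bar t-)$, then $t\ges\bar t$. So $\bar t<T$ and $vt\ges v\bar t=\bar x>x$, a contradiction. The sets $\{x=\bar x\}$ and $\{T=\beta(x)\}$ are null for $\md T\,\md x$. We may therefore integrate over $\{t<T<2t,\ vt<x\}$ instead. As in Step~4, this branch contributes
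\[
\int_{\{0<\beta(x)<\infty\}}\frac{\beta(x)}{x}F(\beta(x),x,x)\,\E\big[k(x-S_{\beta(x)});\,S_{\beta(x)}<x\big]\md x.
\]
By Proposition~\ref{prop:law}, the two contributions add up to $\E[F(\chi_b)]$.\qed

\subsection{Proofs of Proposition~\ref{prop:aux} and Corollary~\ref{cor:main}}

\begin{proof}[Proof of Proposition~\ref{prop:aux}]
(a) Parametrise $\HH$ by $z+q=r\me^{\mi\pi u}$, with $r>0$ and $u\in(0,1)$. Then $\theta(z+q)^\alpha=w+v(z+q)$, where
\[
v=\theta r^{-\delta}\frac{\sin(\alpha\pi u)}{\sin(\pi u)},
\qquad
w:=\theta r^{\alpha}\frac{\sin(\delta\pi u)}{\sin(\pi u)}.
\]
Thus $h=w+qv-\theta q^\alpha$ and $w^\delta v^\alpha=\theta\rho(u)$. Since $\phi'(z)=\theta\alpha(z+q)^{-\delta}$, we also have
\[
\pi^{-1}m(z)\Leb(\md z)=\theta\alpha r^{-\delta}\frac{\sin(\delta\pi u)}{\sin(\pi u)}\,\md r\,\md u=\md w\,\md u.
\]
Put $E=tw$. It follows that $\mu_t$ is the law of $(W/t,v)$ when $(u,E)$ has density $\me^{-W}$ on $(0,1)\times(0,\infty)$, with $v$ and $W$ as in Algorithm~\ref{alg:pair}. For $q=0$ this is Kanter's representation.

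On this domain, the algorithm proposes $(u,E)$ with density $(a/2\ell)\me^{-au-|Y|}$. It remains to show that the ratio of the two densities satisfies
\begin{equation}
\label{eq:twelve}
(2\ell/a)\exp(au+|Y|-W)\les12.
\end{equation}
The product formula for the sine gives, with $c_n:=\sum_{j\ges1}j^{-2n}$,
\begin{equation}
\label{eq:zeta}
\log\zeta(u)=\sum_{n\ges1}\frac{c_n}{n}\big(1-\alpha^{2n+1}-\delta^{2n+1}\big)u^{2n}\ges\frac{\pi^2}{2}\alpha\delta u^2.
\end{equation}
Write $\zeta=\zeta(u)$ and $D:=\xi(\zeta-1)$, so that $D\ges4\alpha\delta\xi u^2$. Using also $u<1$ and $\alpha\delta\les1/4$, we get
\begin{equation}
\label{eq:D}
au\les1+\sqrt D/2,
\qquad
\ell\les a+\sqrt D/2\les a\me^{\sqrt D/2}.
\end{equation}

We claim that $W\ges|Y|-1/2+D$. If $q=0$, then $W=E=Y$ and $D=0$, so the claim holds. Let $q>0$ and $X:=qtv$, so that $E^\delta X^\alpha=\alpha^\alpha\delta^\delta\xi\zeta$. For $|s|<1$, the weighted arithmetic--geometric mean inequality gives $(1-s)E+X\ges(1-s)^\delta\xi\zeta$. Since $E-\delta\xi\zeta=\ell Y$,
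\[
W=E+X-\xi\ges s\ell Y+\xi\zeta\big((1-s)^\delta-1+\delta s\big)+D.
\]
We have $|\binom{\delta}{n}|\les\alpha\delta/2$ for $n\ges2$, so the bracket is at least $-\alpha\delta s^2/(2(1-|s|))$. Choosing $s=\mathrm{sgn}(Y)/\ell$ yields
\[
W\ges|Y|-\frac{\alpha\delta\xi\zeta}{2\ell(\ell-1)}+D\ges|Y|-\frac12+D,
\]
as claimed. By~\eqref{eq:D}, the left side of~\eqref{eq:twelve} is at most $2\exp(3/2+\sqrt D-D)\les2\me^{7/4}<12$.

(b) We have $(1-\me^{-\lambda y})\nu(\md y)=\int_0^\lambda\me^{-sy}k(y)\md s\,\md y$. By~\eqref{eq:TS}, $\me^{-sy}k(y)$ is $\phi'(s)$ times the density of $G/(q+s)$. So $\nu_\lambda$ is the law of $G/(q+s)$, where $s$ is independent of $G$ and has density $\phi'(s)/\phi(\lambda)$ on $(0,\lambda)$. Take $s=\phi^{-1}(U\phi(\lambda))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Exactness follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:aux}. The function $\phi$ and the ratio $k(y')/k(y)=(y/y')^\alpha\me^{-q(y'-y)}$ are elementary. Hence $\mT$ is at most an absolute multiple of the total number $M$ of trials made in Algorithm~\ref{alg:pair} and in J\"ohnk's method.

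Let $K$ be the number of iterations of Algorithm~\ref{alg:main}. Exactly $2K$ trials succeed, and each trial succeeds with conditional probability at least $1/12$ given the past. Therefore
\[
\p[M>n]\les\p[K>n/48]+\p[\mathrm{Bin}(n,1/12)\les n/24].
\]
Both terms decay exponentially in $n$ with absolute constants.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:stable} and Proposition~\ref{prop:lower}}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $\varphi$ be the density of $S_{1/\theta}$, whose Laplace transform is $\me^{-\lambda^\alpha}$. We use the following description of $\chi_b$ from~\cite[Prop.~4.1]{GLM}. The variable $s:=\theta^{-1/\alpha}B(\tau_b)$ has density $\varphi$. Given $\tau_b=t$, creeping has probability $-b'(t)/(-b'(t)+b(t)/(\alpha t))$. Given also that $S$ does not creep, $S_{\tau_b-}/b(t)$ has density proportional to $(1-z)^{-\alpha}\varphi(sz)$ on $(0,1)$. Given in addition the undershoot, the crossing jump has the law of $(b(t)-S_{\tau_b-})U_2^{-1/\alpha}$.

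It thus suffices to show that $Y/Z$ has density $\varphi$ and that, given $Y/Z=s$, the density of $Z$ is proportional to $(1-z)^{-\alpha}\varphi(sz)$. By the proof of Proposition~\ref{prop:aux}(a), $\rho(U)^{1/\alpha}E^{-\delta/\alpha}$ has density $\varphi$ when $U$ is uniform and $E$ is an independent standard exponential. Its $(-\alpha)$-th power is $E^\delta/\rho(U)$. Since $\zeta\ges1$ by~\eqref{eq:zeta}, line~\ref{line:tilt} produces $U$ with density proportional to $1/\rho$. Hence $Y$ has density proportional to $y^{-\alpha}\varphi(y)$, and $(Y/Z,Z)$ has density proportional to
\[
(sz)^{-\alpha}\varphi(sz)\cdot z\cdot z^{\alpha-1}(1-z)^{-\alpha}=s^{-\alpha}(1-z)^{-\alpha}\varphi(sz).
\]
This gives the conditional law. Its integral over $z$ is $s^{-1}\int_0^s(s-y)^{-\alpha}\varphi(y)\md y$. This is proportional to $\varphi(s)$, because $s\varphi(s)$ and the last integral both have Laplace transforms proportional to $\lambda^{\alpha-1}\me^{-\lambda^\alpha}$.

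For the cost, the identity $\int_0^\infty y^{-\alpha}\varphi(y)\md y=1/\Gamma(1+\alpha)$ gives $\int_0^1\md u/\rho(u)=1/(\Gamma(1+\alpha)\Gamma(1+\delta))\ges1$. A trial in line~\ref{line:tilt} therefore succeeds with probability at least $\alpha^\alpha\delta^\delta\ges1/2$. The variables $Z$ and $G$ are obtained by J\"ohnk's method, the latter as the sum of a $\Gam(\delta,1)$ and an $\Exp(1)$ variable.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Choose $x$ with $\p[S_1<x]\ges1/2$. For $1\les i\les n$, let $I_i=((i-1)/n,i/n)$, and let $b_i$ be a smooth barrier equal to $x$ to the left of $I_i$ and to $0$ to its right. Then $\p[\tau_{b_i}\in I_i]\ges1/2$.

Suppose that the algorithm makes at most $M$ evaluations on average for each $b_i$. Count its output as a last query. By Markov's inequality, when run on $b_i$ it queries a point of $I_i$ within its first $\lfloor4M\rfloor+1$ queries with probability at least $1/4$.

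Now fix its random input. Until a query falls in $I_i$, each answer is $(x,0)$ or $(0,0)$. The sequences of such answers lead to fewer than $2^{4M+1}$ possible query points in that many steps, and these points do not depend on $i$. So the event above occurs for fewer than $2^{4M+1}$ indices $i$. Taking expectations gives $n/4\les2^{4M+1}$, and $n$ is arbitrary.
\end{proof}

\appendix
\section{The law of the first-passage triplet for a general barrier}
\label{app:law}

Formula~\eqref{eq:jump} below is standard. For continuous barriers and continuous transition densities $g_t$, creeping occurs at time $t$ with probability $-g_t(b(t))\md b(t)$, see~\cite{Chi16} and~\cite[Cor.~2.2]{CP}. Formula~\eqref{eq:creep} is a size-biased form of this statement, and we prove it without regularity assumptions.

\begin{prop}
\label{prop:law}
Let $S$ be a driftless subordinator whose L\'evy measure $\nu(\md y)=k(y)\md y/y$ has infinite mass, and let $b$ be a barrier. Write $\Delta_t:=S_t-S_{t-}$. For every measurable $F\ges0$,
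\begin{align}
\E[F(\chi_b);\Delta_{\tau_b}>0]&=\int_0^\infty\md t\int\nu(\md y)\,\E\big[F(t,S_t,S_t+y);\,S_t<b(t)<S_t+y\big],\label{eq:jump}\\
\E[F(\chi_b);\Delta_{\tau_b}=0]&=\int_{\{0<\beta(x)<\infty\}}\frac{\beta(x)}{x}F(\beta(x),x,x)\,\E\big[k(x-S_{\beta(x)});\,S_{\beta(x)}<x\big]\md x.\label{eq:creep}
\end{align}
\end{prop}

\begin{proof}
The paths of $S$ are strictly increasing and $0<\tau_b<\infty$. Hence $\tau_b=t$ if and only if $S_{t-}\les b(t-)$ and $S_t\ges b(t)$. The compensation formula now gives~\eqref{eq:jump}, since $b$ has countably many jumps and the law of $S_t$ has no atoms.

On the event $\{\Delta_{\tau_b}=0\}$ we have $\sum_{s<\tau_b}\Delta_s/S_{\tau_b}=1$. Insert this sum on the left of~\eqref{eq:creep} and apply the Mecke formula~\cite[Thm~4.1]{LP} to the Poisson process of jumps. The sum becomes an integral against $\md s\,\nu(\md y)$, and $S$ is replaced by $S+y\1_{[s,\infty)}$.

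Let $\tau'$ be the passage time of this modified path, and let $\sigma_y:=\inf\{t>0:S_t+y>b(t)\}$. Monotonicity gives $\sigma_y\les\tau'\les\max\{s,\sigma_y\}$. So $s<\tau'$ if and only if $s<\sigma_y$, and in that case $\tau'=\sigma_y$. Note that $\sigma_y>0$ exactly when $y<b(0)$. Integrating out $s$, we obtain
\begin{equation}
\label{eq:mecke}
\E[F(\chi_b);\Delta_{\tau_b}=0]=\E\int_{-\infty}^{b(0)}H(\sigma_y,y)\1\{\Delta_{\sigma_y}=0\}\md y,
\end{equation}
where
\[
H(t,y):=\1\{y>0\}\,\frac{t\,k(y)}{S_t+y}\,F(t,S_t+y,S_t+y).
\]

We now change variables path by path. The function $b-S$ is strictly decreasing and right-continuous, and $\sigma$ is its inverse. So $\sigma$ maps Lebesgue measure on $(-\infty,b(0))$ to the Stieltjes measure $\md S-\md b$ on $(0,\infty)$. Likewise, $\beta$ maps Lebesgue measure on $\{0<\beta<\infty\}$ to $-\md b$.

The indicator in~\eqref{eq:mecke} removes the jump times of $S$. These carry all of $\md S$, since there is no drift. Almost surely they carry none of $-\md b$, by Fubini's theorem. At a time $t$ where $S$ and $b$ are both continuous, $\sigma_y=t$ forces $y=b(t)-S_t$, and $\beta(x)=t$ forces $x=b(t)$. At each of the countably many jump times $t$ of $b$, the translation $x=y+S_t$ maps $\{y:\sigma_y=t\}$ onto $[b(t),b(t-)]$, which equals $\{x:\beta(x)=t\}$ up to endpoints. Therefore, almost surely,
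\[
\int_{-\infty}^{b(0)}H(\sigma_y,y)\1\{\Delta_{\sigma_y}=0\}\md y
=\int_{\{0<\beta(x)<\infty\}}H\big(\beta(x),x-S_{\beta(x)}\big)\md x.
\]
Taking expectations gives~\eqref{eq:creep}.
\end{proof}

\end{document}
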